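\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\dsq}{\boldsymbol{d}}
\newcommand{\ds}{$\triangle$-switch}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\emptyset}
\newcommand{\sm}{\setminus}

\title{Rapid and slow mixing of triangle processes\\ on graphs with given degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Metropolis switch chain samples a graph $G$ with a given degree sequence with probability proportional to $\lambda^{t(G)}$, where $t(G)$ counts triangles and $\lambda\geq1$. Cooper, Dyer and Greenhill proved rapid mixing for a modified chain, in which $t(G)$ is cut off at $\log n/\log\log n$ and $\lambda$ is less than logarithmic. We remove the cut-off and locate the thresholds for rapid mixing. For fixed maximum degree $\Delta$ and degree sum $M$, the unmodified chain is rapidly mixing if $\lambda^{\Delta-1}\leq(1-\eps)M$, and the constant~1 cannot be increased. For arbitrary $\Delta$ it is enough that $\lambda^{\Delta-1}\log^2M$ is at most a small multiple of $M/\Delta^2$.

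For $d$-regular graphs with $d\geq 3$ fixed there are exactly two thresholds, and we determine both, including their constants. Mixing is rapid below $(dn)^{1/(d-1)}$, takes time $\exp(n^{\Omega(1)})$ from there up to $c_d\,n^{3/(d+1)}$, and is rapid again for all larger polynomial $\lambda$. When $d\to\infty$ and $d+1$ divides $n$, we show for degrees up to $n/\mathrm{polylog}\,n$ that there is a single threshold, at $\lambda^{d-1}=(n/d)^{1\pm\eps}$. For minimum degree at least~3, all of the results also hold for the triangle switch chain.
\end{abstract}

\section{Introduction}

A switch replaces two edges $ab,xy$ of a graph by two non-edges $ax,by$. Degrees are unchanged, and applying random switches is a standard way to sample uniformly from the graphs with a given degree sequence. This \emph{switch chain} is rapidly mixing for regular sequences~\cite{CDG07} and for sequences whose maximum degree is not too large~\cite{GS}. Recently Robertson~\cite{Rob} obtained a mixing time of $O(n\log n)$ for bounded degrees, and a preprint of OpenAI~\cite{OAI} announces a polynomial bound for every degree sequence.

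Uniformly random sparse graphs have far fewer triangles than many observed networks. Cooper, Dyer and Greenhill~\cite{CDG} therefore added a Metropolis filter which rewards each triangle with a factor $\lambda\geq1$, the \emph{activity}. They also studied the \ds\ chain, which uses only those switches that change the set of triangles. Their mixing theorems~\cite[Theorems~1.1 and~1.3]{CDG} concern modified chains, in which only the first $\log n/\log\log n$ triangles are rewarded. For minimum degree at least~3, these chains inherit rapid mixing from the switch chain provided that
\begin{equation}\label{eq:old}
\lambda\mu\leq\log^{\alpha}n\quad\text{for some constant }\alpha<1,\qquad\text{where}\quad
\mu=\frac16\bigg(\frac{\sum_i d_i(d_i-1)}{\sum_i d_i}\bigg)^{3}.
\end{equation}
The result of~\cite{OAI} supplies the hypothesis on the switch chain, but leaves both~\eqref{eq:old} and the cut-off in place. We know of no later improvement to either.

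Here we analyse the chains with no cut-off. Our first result (Theorem~\ref{thm:general}) proves rapid mixing for general degree sequences, and allows polynomially large $\lambda$ when the degrees are bounded. The other two (Theorems~\ref{thm:fixed} and~\ref{thm:growing}) find the thresholds for regular graphs, and show that the conditions of the first are essentially best possible. For fixed degree, rapid mixing is lost as $\lambda$ increases and is then regained.

Some of this behaviour has been seen in the physics literature. Simulations show hysteresis~\cite{ANS,FFPG}, and Aguirre L\'opez and Coolen~\cite{AC} gave a non-rigorous analysis of a transition at which the graph shatters into cliques. On the rigorous side, van der Hoorn, Lippner and Mossel~\cite{HLM} described regular graphs conditioned to have many triangles, and Bhamidi, Bresler and Sly~\cite{BBS} separated rapid from slow mixing for dense exponential random graphs without degree constraints.

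\subsection{Notation and definitions}

Graphs are simple, have vertex set $[n]$, and are identified with their edge sets. Let $\cG$ be the set of graphs with a graphical degree sequence $d_1\geq\dots\geq d_n\geq1$. We write
\[
M=\sum_i d_i,\qquad \Delta=\max\{d_1,3\},\qquad \Lambda=\lambda^{\Delta-1},\qquad p=\Delta^2/M,\qquad h=1+\log\Lambda .
\]
Open and closed neighbourhoods are $N(v)$ and $N[v]$, and symmetric difference is $\oplus$. The number of triangles in $G$ is $t(G)$, and $t_G(uv)=|N(u)\cap N(v)|$. The \emph{weight} of $G$ is $w(G)=\lambda^{t(G)}$, and $w(B)=\sum_{G\in B}w(G)$. For a graph $F$ let $\cG_F=\{G\in\cG:F\subseteq G\}$. Probability and expectation under the \emph{uniform} distribution on $\cG_F$ are denoted by $\Pb_F$ and $\Ex_F$, and $\Pb_F(Q)$ is the probability that $Q\subseteq G$.

An edge is \emph{free} if it lies in no triangle. A \emph{clique} always means a component isomorphic to $K_{\Delta+1}$. An \emph{open clique} is an induced copy of $K_{\Delta+1}$ minus an edge, and its two non-adjacent vertices are its \emph{ends}. No edge inside an open clique is free, and every edge leaving it is free. Hence distinct open cliques are vertex-disjoint.

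Implicit constants may depend on quantities declared to be fixed, and are otherwise absolute. Throughout, $M$ is sufficiently large.

\subsection{Markov chains}

We use the unmodified chains defined in~\cite{CDG}. From $G\in\cG$, the \emph{Metropolis switch chain} chooses two disjoint edges, and a perfect matching of their four ends, uniformly at random. If replacing the two edges by the matching gives a simple graph $H$, the chain moves to $H$ with probability $\min\{1,w(H)/w(G)\}$. Otherwise it stays at $G$. The \emph{Metropolis \ds\ chain} also rejects $H$ if it has the same set of triangles as $G$.

Both chains are reversible with respect to $\pi_\lambda(G)=w(G)/w(\cG)$, and have holding probability at least $1/3$. Let $\tau$ be the mixing time to total variation distance $1/4$, from the worst initial state. A chain is \emph{rapidly mixing} if $\tau$ is polynomially bounded in $n$.

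\subsection{Our results}

\begin{thm}\label{thm:general}
There is an absolute constant $c>0$ for which the following holds. Let $\lambda\geq1$ and suppose that either
\begin{enumerate}
\item[\emph{(a)}] $\Delta^2\Lambda\,(1+\log\Lambda)^2\leq cM$, or
\item[\emph{(b)}] $\Delta$ and $\eps>0$ are fixed, and $\Lambda\leq(1-\eps)M$.
\end{enumerate}
Then the Metropolis switch chain has $\tau\leq M^{O(1)}$. If $d_n\geq3$ then so does the Metropolis \ds\ chain.
\end{thm}

For $d$-regular graphs put $q=\binom d2-1$ and
\[
\lambda_1=(dn)^{1/(d-1)},\qquad
\lambda_2=\Bigg(\frac{d^{\binom{d+1}2}}{(d!)^d}\cdot\frac{q^q}{(q+1)^{q+1}}\Bigg)^{1/\binom{d+1}3}n^{3/(d+1)} .
\]

\begin{thm}\label{thm:fixed}
Fix $d\geq3$ and $\eps\in(0,1)$. On $d$-regular graphs, both chains satisfy the following.
\begin{enumerate}
\item[\emph{(i)}] If $1\leq\lambda\leq(1-\eps)\lambda_1$ then $\tau\leq n^{O(1)}$.
\item[\emph{(ii)}] If $(1+\eps)\lambda_1\leq\lambda\leq(1-\eps)\lambda_2$ then $\tau\geq\exp(n^{\Omega(1)})$.
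\item[\emph{(iii)}] If $\lambda\geq(1+\eps)\lambda_2$ then $\tau\leq(n\lambda)^{O(1)}$.
\end{enumerate}
\end{thm}

For cubic graphs the thresholds are $\sqrt{3n}$ and $(n^3/2)^{1/4}$. Above $\lambda_1$ a union of cliques becomes a trap, even while it is atypical. Above $\lambda_2$ it is profitable to create a further clique, whatever the number already present. In case~(iii) with $\lambda$ polynomial, the chains produce graphs with $\binom d2n/3-O(1)$ triangles in polynomial time (see Remark~\ref{rem:many}). It was considered unlikely in~\cite[Section~3.1]{CDG} that $\Omega(n)$ triangles could be generated in polynomial time, except perhaps for small constant $d$. We see that this is possible for every constant $d$.

\begin{thm}\label{thm:growing}
Fix $\eps\in(0,1)$. Let $d\to\infty$ with $d\leq n/(\log n)^{3/\eps}$, and let $d+1$ divide $n$. On $d$-regular graphs, both chains are rapidly mixing if $1\leq\lambda^{d-1}\leq(n/d)^{1-\eps}$, and both have $\tau\geq n^{\omega(1)}$ if $\lambda^{d-1}\geq(n/d)^{1+\eps}$.
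\end{thm}

So the power of $\Delta$ in Theorem~\ref{thm:general}(a) and the constant in Theorem~\ref{thm:general}(b) are optimal. For constant $\lambda>1$ the critical degree is $(1+o(1))\log n/\log\lambda$, whereas~\eqref{eq:old} requires $d=O(\log^{\alpha/3}n)$.

We do not treat $\lambda=(1+o(1))\lambda_i$, slow mixing for degrees within a polylogarithmic factor of $n$, or large activities for irregular sequences. We have not optimised the polynomial bounds. Note also that, because of the cut-off, \eqref{eq:old} admits some irregular sequences with a few very large degrees which Theorem~\ref{thm:general} does not.

The paper is arranged as follows. Section~\ref{sec:background} collects general tools, and Section~\ref{sec:pinned} studies the uniform distribution on $\cG_F$. Theorem~\ref{thm:general} is proved in Section~\ref{sec:small}. It implies Theorem~\ref{thm:fixed}(i) and the first part of Theorem~\ref{thm:growing}. Section~\ref{sec:large} proves Theorem~\ref{thm:fixed}(iii), and Section~\ref{sec:slow} proves the lower bounds. We do not use the results of~\cite{OAI,Rob}.

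\subsection{Background on Dirichlet forms and mixing time}\label{sec:background}

Write $G\sim H$ if $G$ and $H$ differ by a switch. For $f:\cG\to\mathbb R$ and $B\subseteq\cG$ define
\[
\|f\|_B^2=\sum_{G\in B}w(G)f(G)^2,\qquad
\cE(f)=\sum_{G\sim H}\min\{w(G),w(H)\}\,\big(f(G)-f(H)\big)^2 .
\]
Let $\cE_F(f)$ be the unweighted sum of $(f(G)-f(H))^2$ over pairs $G\sim H$ in $\cG_F$. We write $X\preceq Y$ for $X\leq(M\lambda^\Delta)^{O(1)}\,Y$. Two facts are used repeatedly: changing $O(1)$ edges changes the weight by a factor at most $\lambda^{O(\Delta)}$, and there are at most $M^{O(1)}$ ways to make such a change.

Our upper bounds all come from the Poincar\'e inequality
\begin{equation}\label{eq:PI}
\min_{\xi\in\mathbb R}\|f-\xi\|_{\cG}^2\preceq\cE(f)\qquad\text{for all }f .
\end{equation}
Every switch is proposed with probability at least $M^{-O(1)}$, so~\eqref{eq:PI} says that the inverse spectral gap of the Metropolis switch chain is $\preceq1$. The holding probability is at least $1/3$ and $\log(1/\min\pi_\lambda)\preceq1$, so $\tau\preceq1$ by~\cite[Theorem~12.4]{LP}. If $d_n\geq3$ then every switch can be carried out by at most five \ds es~\cite[Theorem~2.1]{CDG}. By Cauchy--Schwarz and the two facts above, $\cE(f)$ is then $\preceq$ its restriction to \ds es. Hence~\eqref{eq:PI} gives $\tau\preceq1$ for the Metropolis \ds\ chain as well.

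For lower bounds, suppose that every switch leaving $B$ starts in a subset $\partial B$ of $B$. The conductance bound~\cite[Theorem~7.4]{LP} gives, for both chains,
\begin{equation}\label{eq:cond}
\tau\geq\frac{\min\{w(B),\,w(\cG\sm B)\}}{4\,w(\partial B)} .
\end{equation}

\begin{lem}\label{lem:local}
Fix $s$, and let $p$ be sufficiently small in terms of $s$. If $|F|\leq M/8$ then
\[
\sum_{\substack{G,H\in\cG_F\\|G\sm H|\leq s}}\big(f(G)-f(H)\big)^2\leq M^{O(1)}\cE_F(f),\qquad
\sum_{\substack{G,H\in\cG\\|G\sm H|\leq s}}w(G)\big(f(G)-f(H)\big)^2\preceq\cE(f).
\]
\end{lem}

\begin{proof}
It is enough to join such graphs $G,H\in\cG_F$ by at most $4s$ switches within $\cG_F$. Let $X$ be the set of vertices covered by $G\oplus H$. Choose $|G\sm H|$ disjoint edges of $(G\cap H)\sm F$ with no end in or adjacent to $X$. This can be done greedily, as only $O(s\Delta^2)$ edges are excluded. Call the ends of the chosen edges \emph{helpers}.

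Switch each edge of $G\sm H$ with a different chosen edge, so that every helper becomes joined to one vertex of $X$. Do the same starting from $H$. Each vertex of $X$ receives equally many helpers in the two cases. So the two resulting graphs differ by at most $2s$ exchanges of a pair of helpers, and each exchange is a switch.
\end{proof}

A \emph{kernel} from $B$ to $B'$ is a stochastic matrix $K$, with rows indexed by $B$ and columns by $B'$, such that $|G\sm H|=O(1)$ whenever $K(G,H)>0$. Its \emph{load} at $H$ is $\sum_{G\in B}w(G)K(G,H)/w(H)$. The next lemma serves the same purpose as a Lyapunov function does in~\cite{BBCG}.

\begin{lem}\label{lem:drain}
Fix $\eta>0$ and let $p$ be sufficiently small. Let $A,B\subseteq\cG$ be disjoint. If some kernel from $B$ to $A\cup B$ has load at most $1-\eta$ at every graph in $B$, then $\|f\|^2_{A\cup B}\preceq\|f\|_A^2+\cE(f)$ for all $f$.
\end{lem}

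\begin{proof}
By Minkowski's inequality,
\[
\|f\|_B\leq\Big(\sum_{G,H}w(G)K(G,H)f(H)^2\Big)^{1/2}+\Big(\sum_{G,H}w(G)K(G,H)\big(f(G)-f(H)\big)^2\Big)^{1/2}.
\]
The load on $A$ is automatically $\preceq1$, so the first term is at most $\sqrt{1-\eta}\,\|f\|_B+P\|f\|_A$ with $P\preceq1$. The second sum is $\preceq\cE(f)$ by Lemma~\ref{lem:local}. Rearranging gives the result.
\end{proof}

\section{Graphs containing a given subgraph}\label{sec:pinned}

In this section $p$ is at most a small absolute constant, and $\cG_F\neq\es$. Let $r_v=d_v-\deg_F(v)$ and $M_F=M-2|F|$. Estimates like the first one below are well known~\cite{GO,McKay}. We give the proof because we need its switching again.

\begin{lem}\label{lem:edge}
If $|F|\leq M/5$ and $uv\notin F$ then $\Pb_F(uv)=(1+O(p))\,r_ur_v/M_F$. In particular, $\Pb_F(uv)=O(p)$.
\end{lem}

\begin{proof}
We may assume that $r_ur_v>0$. A triple \emph{of the first kind} is $(G',x,y)$ with $G'\in\cG_{F+uv}$ and $xy\in G'\sm F$. It is \emph{bad} if $x\in N[u]$ or $y\in N[v]$. A triple \emph{of the second kind} is $(G,x,y)$ with $G\in\cG_F$ and $ux,vy\in G\sm F$. It is \emph{bad} if $uv\in G$, $x=y$ or $xy\in G$. The switch $\{uv,xy\}\leftrightarrow\{ux,vy\}$ is a bijection between the good triples of the two kinds.

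Each $G'$ lies in $M_F$ triples, of which $O(\Delta^2)$ are bad, and each $G$ lies in $r_ur_v$ triples. This proves the upper bound, and does so whenever $|F|\leq M/4$.

For the lower bound we show that the proportion of bad triples of the second kind is $O(p)$. This holds for those with $uv\in G$, by the upper bound. For the rest, a graph has at most $r_u(\Delta+1)$ pairs $(x,y)$ with $ux\in G\sm F$ and $y\in N[x]$. Given the edges involved, $vy\in G\sm F$ has probability $O(r_v\Delta/M)$. So the expected number of these bad triples is $O(p\,r_ur_v)$.
\end{proof}

Next we bound the effect of conditioning on one more edge.

\begin{lem}\label{lem:influence}
Let $|F|\leq M/8$, $uv\notin F$ and $\cG_{F+uv}\neq\es$. Let $\phi:\cG\to\mathbb R$ be such that $|\phi(G)-\phi(H)|$ is at most the number of triangles which lie in exactly one of $G,H$ and are not contained in $F+uv$. Then $|\Ex_{F+uv}\phi-\Ex_F\phi|=O(p\Delta)$.
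\end{lem}

\begin{proof}
Call a function $\chi$ \emph{Lipschitz} if $|\chi(G)-\chi(H)|\leq|G\oplus H|$ for all $G,H$. Let $D_j$ be the supremum of $|\Ex_{F+uv}\chi-\Ex_F\chi|$ over Lipschitz $\chi$ and all choices of $F$ and $uv$ with $|F|\leq j$. Clearly $D_j\leq M$.

Let $|F|\leq j\leq M/5$, and consider triples of either kind. For given $x,y$, let $I$ be the indicator that a graph forms a bad triple with $x,y$. By inclusion--exclusion, $I$ is a signed sum of $O(1)$ indicators, each at most $I$, of events that the graph contains at most four specified edges. Conditioning on such an event moves the mean of a Lipschitz function by $O(D_{j+4})$. The bad triples form a proportion $O(p)$ of all triples. So discarding them moves the mean of $\chi(G')$, or of $\chi(G)$, by $O(p)D_{j+4}$. Writing $\Ex^*$ for the average over corresponding pairs of good triples, we obtain
\begin{equation}\label{eq:rec}
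|\Ex_{F+uv}\chi-\Ex_F\chi|\leq\Ex^*|\chi(G')-\chi(G)|+O(p)D_{j+4}.
\end{equation}
Hence $D_j\leq4+\frac12D_{j+4}$. Iterating this $\Omega(M)$ times shows that $D_j=O(1)$ for $j\leq M/6$.

Now apply~\eqref{eq:rec} to the Lipschitz function $\phi/\Delta$. It remains to show that $\Ex^*|\phi(G')-\phi(G)|=O(p\Delta)$. A triangle which contributes must contain one of the four switched edges. We bound the expected numbers using Lemma~\ref{lem:edge}, conditioning on two edges of the triangle and closing it with an edge outside $F+uv$.
\begin{itemize}
\item In $G'$, the expected number of contributing triangles on $uv$ is $O(p\Delta)$.
\item In $G'$, the sum of $t_{G'}(xy)$ over all edges $xy\notin F+uv$ has expectation $O(M\Delta p)$. Averaging over the $\Theta(M)$ choices of $xy$ gives $O(p\Delta)$.
\item In $G$, there are at most $\Delta^2$ two-edge paths starting at $u$. Each is closed by an edge $ux\notin F$ with probability $O(r_u\Delta/M)$. Averaging over the $r_u$ choices of $x$ gives $O(p\Delta)$, and the same holds for $vy$.
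\end{itemize}
Restricting to good triples multiplies these averages by at most $1+O(p)$.
\end{proof}

Finally we show that the switch chain on $\cG_F$ has a polynomial spectral gap. The proof adapts the canonical paths of~\cite{JS,KTV}; see also~\cite{AK}.

\begin{lem}\label{lem:uniform}
If $|F|\leq M/8$ then $\sum_{G\in\cG_F}(f(G)-\Ex_Ff)^2\leq M^{O(1)}\cE_F(f)$.
\end{lem}

\begin{proof}
Let $\cG'$ be the set of graphs $Z\supseteq F$ whose degree sequence is within $\ell_1$-distance 2 of the given one. Each $Z\in\cG'$ can be repaired to a graph $\hat Z\in\cG_F$ by $O(1)$ changes, as follows. Delete edges outside $F$ until no degree is too large. Pair up the deficiencies. For each pair $u,v$ (possibly equal), replace an edge $xy\notin F$ with $x,y\notin N[u]\cup N[v]$ by $ux,vy$. In particular $|\cG'|\leq M^{O(1)}|\cG_F|$.

For $X,Y\in\cG_F$ let $D=X\oplus Y$, and let $2k_v$ be the degree of $v$ in $D$. A \emph{pairing} matches, at each vertex, the edges of $X\sm Y$ with those of $Y\sm X$. There are $\prod_vk_v!$ pairings, and each splits $D$ into closed alternating trails. Order and orient these trails by a rule depending only on $D$ and the pairing. Flipping their edges one at a time gives a path from $X$ to $Y$ in $\cG'$, of length at most $M$. Send one unit of flow from $X$ to $Y$, divided equally among the pairings.

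Consider a step from $Z$ to $Z\oplus e$. For a path using this step, $Z'=Z\oplus D$ lies in $\cG'$ and determines $D$. All but at most two pairs of the pairing join an edge of $Z$ to an edge of $Z'$. So at most $M^{O(1)}\prod_vk_v!$ pairings are consistent with $Z$ and $Z'$. The pairing determines which edges were flipped before $e$, and hence determines $X$ and $Y$. The total flow through the step is therefore at most $M^{O(1)}|\cG_F|$. By Cauchy--Schwarz,
\[
\sum_{X,Y\in\cG_F}\big(f(X)-f(Y)\big)^2\leq M^{O(1)}|\cG_F|\sum_{Z,e}\big(f(\hat Z)-f(\widehat{Z\oplus e})\big)^2 .
\]
The left side equals $2|\cG_F|\sum_G(f(G)-\Ex_Ff)^2$, and Lemma~\ref{lem:local} completes the proof.
\end{proof}

\section{Rapid mixing for small activity}\label{sec:small}

In this section we prove Theorem~\ref{thm:general}. Its hypothesis (a) reads $p\Lambda h^2\leq c$. The case $\lambda=1$ is Lemma~\ref{lem:uniform}, so let $\lambda>1$ and put
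\[
z=\lambda-1,\qquad\theta=z/\lambda,\qquad k=M/100,\qquad A=\{G\in\cG:\ \theta\,t(G)\leq k/2\}.
\]
Since $\theta\leq\log\lambda$, we have $1+(\Delta-1)\theta\leq h$ and $\theta\Delta\leq2h$. We first prove a Poincar\'e inequality on $A$, and then extend it to $\cG$ using Lemma~\ref{lem:drain}.

\subsection{Graphs with few triangles}

We expand $\lambda^{t(G)}=\sum_Sz^{|S|}$ over all sets $S$ of triangles of $G$, as in the Edwards--Sokal coupling~\cite{ES}. Given the \emph{marked} triangles $S$, the graph is uniformly distributed. A set of triangles used as a subscript, or as an event, stands for the union of its edges. To keep $S$ small, let
\[
\psi(j)=\prod_{i=0}^{j-1}\max\big\{0,\min\{1,\,2-i/k\}\big\},\qquad
\nu(S)=z^{|S|}\psi(|S|)\,|\cG_S| .
\]
Then $\psi(j)=1$ for $j\leq k$ and $\psi(j)=0$ for $j\geq2k+1$. The support $\cS$ of $\nu$ is closed under taking subsets. Every subgraph on which we condition below has fewer than $M/8$ edges.

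Under (a), a \emph{block} is the set of all triples of vertices containing a given pair. Under (b), it is the set of all triples containing a given vertex. In either case each triple lies in three blocks. A graph in $\cG$ has at most $\Delta-1$ triangles in a block under (a), and $O(1)$ under (b).

Define a continuous-time chain on $\cS$, similar to the polymer dynamics of~\cite{CGG}. For each block $b$ which meets the current state $S$, move to $S\sm b$ at rate~1. For each block $b$ disjoint from $S$, and each non-empty $L\subseteq b$, move to $S\cup L$ at rate
\[
\frac{\nu(S\cup L)}{\nu(S)}=\frac{\psi(|S|+|L|)}{\psi(|S|)}\;z^{|L|}\,\Pb_S(L).
\]
This chain is reversible with respect to $\nu$.

\begin{lem}\label{lem:marks}
Under \emph{(a)} or \emph{(b)}, this chain has spectral gap at least $1$.
\end{lem}

\begin{proof}
We use path coupling~\cite{BD} for the distance $|X\oplus Y|$. It suffices to couple the chains from $X$ and $Y=X\cup\{T\}$, where $T\notin X$, so that the drift of the distance is at most $-1$; see~\cite[Theorems~13.1 and~14.6]{LP}.

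Empty each block at the same times in both chains. The three blocks containing $T$ make the chains coalesce at total rate~3, and the other blocks leave the distance unchanged. Couple additions so that they agree as often as possible. An unmatched addition of $L$ increases the distance by at most $|L|$. The ratios of values of $\psi$ in the two rates lie in $[0,1]$ and differ by at most $|L|/k$. So the drift is at most $-3+I_1+I_2+I_3$, where
\begin{gather*}
I_1=\sum_{b\ni T}\sum_L|L|\,z^{|L|}\,\Pb_X(L),\qquad
I_2=\frac1k\sum_b\sum_L|L|^2z^{|L|}\,\Pb_X(L),\\
I_3=\sum_{b\not\ni T}\sum_L|L|\,z^{|L|}\,\big|\Pb_X(L)-\Pb_Y(L)\big| .
\end{gather*}
Here $b$ runs over blocks disjoint from $X$, and $L$ over non-empty subsets of $b$. We show that each $I_i$ is small.

\smallskip\noindent\emph{Case} (a). Suppose that $G$ has $j$ triangles in a block $b$, and let $T'$ be one of them. Summing over the sets $L$ of these triangles which contain $T'$,
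\begin{equation}\label{eq:beta}
\sum_{L\ni T'}|L|\,z^{|L|}=\theta\lambda^j\big(1+(j-1)\theta\big)\leq\beta,\qquad\text{where }\ \beta=\theta\Lambda h=O(\Lambda h^2/\Delta).
\end{equation}
If $b$ is disjoint from $X$ then the pair defining $b$ is not an edge of $X$, so it is present with probability $O(p)$ under $\Pb_X$. Hence $I_1=O(p\Delta\beta)$. The expected number of triangles with an edge outside $X$ is $O(M\Delta p)$, so~\eqref{eq:beta} also gives $I_2=O(p\Delta\beta)$.

For a suitable choice of signs, $I_3=\Ex_Y\phi-\Ex_X\phi$, where
\[
\phi(G)=\sum_{b\cap Y=\es}\sum_L\pm|L|\,z^{|L|}\,\mathbf 1[L\subseteq G].
\]
Every triangle which occurs in this sum has an edge that is not an edge of $Y$. By~\eqref{eq:beta}, $|\phi(G)-\phi(H)|$ is at most $3\beta$ times the number of such triangles lying in exactly one of $G,H$. We pass from $X$ to $Y$ by adding at most three edges, and Lemma~\ref{lem:influence} applies to $\phi/(3\beta)$ for each of them. So $I_3=O(p\Delta\beta)$. In total, $I_1+I_2+I_3=O(p\Lambda h^2)$, which is at most 2 when $c$ is small.

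\smallskip\noindent\emph{Case} (b). We claim that, for every $S\in\cS$ and every vertex $u$,
\begin{equation}\label{eq:cone}
\sum_{b\cap S=\es}\ \sum_{L\subseteq b,\ L\text{ covers }u}z^{|L|}\,\Pb_S(L)=O(M^{-1/4}).
\end{equation}
If $b$ is the block of $v$, then $L$ consists of the triangles formed by $v$ with the edges of a graph $L'$ having no isolated vertex. Suppose that $L'$ has $j\leq\Delta$ vertices and $i$ components. Then $j-i\geq1$ and $|L|\leq(j-i)\Delta/2$. Take a spanning forest of $L'$, with one edge from $v$ to each component. This is a tree through $u$. A graph in $\cG$ contains $O(1)$ such trees, and each arises from $O(1)$ sets $L$. The other $j-i$ edges at $v$ are not edges of $S$, so each contributes a factor $O(1/M)$ by Lemma~\ref{lem:edge}. The claim follows because $\lambda^{\Delta/2}/M\leq M^{-1/4}$.

As $|L|=O(1)$ and $n\leq M$, \eqref{eq:cone} bounds $I_1$, $I_2$ and the terms of $I_3$ in which $L$ shares a vertex with $T$, all by $O(M^{-1/4})$. For the remaining terms with $\Pb_X(L)>0$, Lemma~\ref{lem:edge} gives
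\[
\Pb_Y(L)/\Pb_X(L)=\Pb_{X\cup L}(T)/\Pb_X(T)=1+O(1/M).
\]
So these terms also sum to $O(M^{-1/4})$.
\end{proof}

\begin{lem}\label{lem:onA}
Under \emph{(a)} or \emph{(b)}, $\min_\xi\|f-\xi\|_A^2\preceq\cE(f)$ for all $f$.
\end{lem}

\begin{proof}
Put $\omega(S)=z^{|S|}\psi(|S|)$, $g(S)=\Ex_Sf$ and $V(S)=\sum_{G\in\cG_S}(f(G)-g(S))^2$. The sum of $\omega(S)$ over all sets $S$ of triangles of $G$ equals $w(G)\,\Ex\,\psi(\mathrm{Bin}(t(G),\theta))$. By Markov's inequality this is at least $w(G)/2$ when $G\in A$. Therefore
\[
\tfrac12\|f-\xi\|_A^2\leq\sum_S\omega(S)V(S)+\sum_S\nu(S)\big(g(S)-\xi\big)^2 .
\]
For a suitable $\xi$, Lemma~\ref{lem:marks} bounds the last sum by
\[
\sum_{S,b,L}\nu(S\cup L)\big(g(S\cup L)-g(S)\big)^2\leq\sum_S\omega(S)\sum_{G\in\cG_S}\big(f(G)-g(S)\big)^2\sum_{b,L}z^{|L|}\mathbf 1[L\subseteq G].
\]
Here we used Cauchy--Schwarz and the fact that $\psi$ is non-increasing. The innermost sum is at most $n^2\lambda^{O(\Delta)}\preceq1$. Finally, by Lemma~\ref{lem:uniform},
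\[
\sum_S\omega(S)V(S)\leq M^{O(1)}\sum_S\omega(S)\cE_S(f)\leq M^{O(1)}\cE(f),
\]
because the sum of $\omega(S)$ over sets of triangles common to $G$ and $H$ is at most $\min\{w(G),w(H)\}$.
\end{proof}

\subsection{Graphs with many triangles}

\begin{lem}\label{lem:toA}
Under \emph{(a)} or \emph{(b)}, $\|f\|_{\cG}^2\preceq\|f\|_A^2+\cE(f)$ for all $f$.
\end{lem}

\begin{proof}
We construct kernels for Lemma~\ref{lem:drain}. Each replaces oriented edges $ab,xy$ of $G$ by $ax,by$, giving a graph $H$. No triangle contains two disjoint edges, so
\begin{equation}\label{eq:balance}
t(G)-t_G(ab)-t_G(xy)=t(H)-t_H(ax)-t_H(by).
\end{equation}

\noindent\emph{Case} (a). Let $G\notin A$, so that $t(G)>M/(200\theta)\geq\Delta^3/(400ph)\geq\Delta^3$. Define $R(G)=\sum_{e\in G}\lambda^{-t_G(e)}$. Choose $ab$ and $xy$, subject to $a\notin N[x]$ and $b\notin N[y]$, with probability proportional to $t_G(ab)\lambda^{-t_G(xy)}$. The normalising constant is at least $2R(G)(6t(G)-3\Delta^3)\geq6R(G)t(G)$.

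The switch inserts two edges and decreases $t_G(e)$ for at most $4(\Delta-1)$ others. Also $R(G)\geq M/(2\Lambda)\geq4\Delta$. Thus $R(H)\leq R(G)+4\Delta\leq2R(G)$. By~\eqref{eq:balance},
\[
w(G)\lambda^{-t_G(xy)}/w(H)\leq\Lambda\,\lambda^{-t_H(ax)} .
\]
Given $H$ and $ax$, the sum of $t_G(ab)$ over all choices of $b$ and $y$ is at most $\Delta\sum_{b\neq a}t_H(ab)\leq\Delta^3$. So the load at $H$ is at most
\[
\frac{2R(H)\,\Delta^3\Lambda}{3R(H)\cdot M/(200\theta)}=O(p\Lambda h)\leq\tfrac12 .
\]

\noindent\emph{Case} (b). Let $r(G)$ be the number of free edges, and let $r_0$ be a large constant. If $r(G)<r_0$, take $2r_0$ edges at pairwise distance at least~3 and switch them in pairs. This creates $2r_0$ free edges. By Lemma~\ref{lem:drain} we may therefore replace $\cG$ by $\cG^*=\{G:r(G)\geq r_0\}$.

Let $G\in\cG^*\sm A$, so that $\Omega(M)$ edges are not free. Let $E_1$ be the set of edges with $1\leq t_G(e)\leq\Delta-2$, and let $E_2$ be the set of edges in cliques. Any other non-free edge $ab$ has $N[a]=N[b]$, and this set is not complete. If $x\in N(a)$ has a non-neighbour in it, then $ax\in E_1$. Hence all but $O(|E_1|)$ non-free edges lie in $E_2$.

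Choose $ab$ from $E_1$ if $|E_1|\geq M/\log M$, and from $E_2$ otherwise. Choose $xy$ to be a free edge at distance at least 3 from $ab$. The pair is chosen uniformly among all such pairs. The new edges are free, so $r(G)<r(H)\leq r(G)+O(1)$ and $H\in\cG^*$. Also $w(G)/w(H)=\lambda^{t_G(ab)}$.

For $E_1$ there are $\Omega(r(G)M/\log M)$ choices. To recover $G$ from $H$, choose the free edge $ax$, a vertex $b$ at distance 2 from $a$, and a neighbour $y$ of $b$. There are $O(r(H))$ ways to do this. So these moves give load $O(\lambda^{\Delta-2}\log M/M)=o(1)$.

For $E_2$, write $r=r(G)=r(H)-1$. There are $4r|E_2|$ choices, where $|E_2|=M/2-r-o(M)$ and $|E_2|=\Omega(M)$. In $H$, the vertex $a$ is an end of an open clique, and the oriented free edge $ax$ determines $b$ and $y$. Every open clique contains an edge with $t_H(e)=\Delta-2$, so $H$ has $O(M/\log M)$ open cliques. These moves therefore give load at most
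\[
\max\ \frac{\Lambda\min\{2(r+1),\,O(M/\log M)\}}{4r|E_2|},
\]
the maximum being over the graphs $G$ concerned. If $r>\eps M/8$ this is $o(1)$. Otherwise it is at most $(1-\eps)(1+1/r_0)/(1-\eps/4-o(1))$, which is at most $1-\eps/2$ when $r_0$ is large. The total load is at most $1-\eps/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Lemma~\ref{lem:toA} to $f-\xi$, with $\xi$ given by Lemma~\ref{lem:onA}. This proves~\eqref{eq:PI}. Under either hypothesis $\lambda^\Delta\leq M^2$, so $\tau\leq M^{O(1)}$.
\end{proof}

\section{Rapid mixing for large activity}\label{sec:large}

In this section graphs are $d$-regular, with $d\geq3$ fixed, and we prove Theorem~\ref{thm:fixed}(iii). A vertex is \emph{loose} if it is not in a clique. Let $m=m(G)$ be the number of loose vertices, and let $m_\triangle$ be the number of these which lie in a triangle. We will construct a kernel which decreases $m$.

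\subsection{Turning a neighbourhood into a clique}

For a loose vertex $v$, let $s(v)\geq1$ be the number of non-adjacent pairs in $N(v)$. Exactly $2s(v)$ edges leave $N[v]$, and we call them the \emph{exits} of $v$. Their outer ends form the set $N_2(v)$ of vertices at distance 2 from $v$. Divide the exits into \emph{classes} according to the component of $G[N_2(v)]$ containing the outer end, and let $\kappa(v)$ be the number of classes. Finally let
\[
g(v)=\tbinom{d+1}3-\#\{\text{triangles which meet }N[v]\}.
\]
Chase~\cite{Chase} proved the Gan--Loh--Sudakov conjecture by showing that some closed neighbourhood meets few triangles. Part~(i) below is in the spirit of his lemma. Part~(ii) compares the gain in triangles with the entropy lost in rejoining the exits.

\begin{lem}\label{lem:count}
With sums taken over loose vertices, the following hold.
\begin{enumerate}
\item[\emph{(i)}] $\sum_vg(v)\geq\sum_vs(v)$.
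\item[\emph{(ii)}] $3\sum_vg(v)\geq(d+1)\sum_v(\kappa(v)-s(v))+m_\triangle$.
\item[\emph{(iii)}] If $3s(v)\leq d+1$ then $3g(v)>(d+1)\max\{1,\kappa(v)-s(v)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Delete the cliques. Suppose that the remaining graph has $t$ triangles and $k_4$ copies of $K_4$, and let $i(v)$ be the number of independent triples in $N(v)$. Apply inclusion--exclusion to the three neighbourhoods of each triangle, and then to the triples in each $N(v)$. This gives
\begin{align*}
\sum_vg(v)&=m\tbinom{d+1}3-3dt+\sum_et_G(e)^2-4k_4,\\
\sum_vi(v)&=m\tbinom d3-3(d-2)t+\sum_et_G(e)\big(t_G(e)-1\big)-4k_4 .
\end{align*}
Since $\sum_et_G(e)=3t$ and $\sum_vs(v)=m\binom d2-3t$, we obtain
\begin{equation}\label{eq:claws}
\sum_vg(v)=\sum_v\big(s(v)+i(v)\big),
\end{equation}
which proves (i).

For (ii), give each exit of $v$ the charge $1/j-1/2$, where $j$ is the size of its class. The charges of the exits of $v$ add up to $\kappa(v)-s(v)$. We now regroup the charges according to the inner end $u$ of the exit. The exits $ux$ of the various $v\in N(u)$ correspond to the ordered non-adjacent pairs $(v,x)$ in $N(u)$. Let the components of $G[N(u)]$ have sizes $n_1,\dots,n_\ell$.

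If $v$ and $x$ are in the same component, then $u$ and $x$ have a common neighbour $y$. Then $yx$ or $uy$ is a second exit in the class of $ux$, so the charge is at most~0. If they are in different components, the class of $ux$ is at least as large as the component of $x$. Two components of sizes $n_i,n_j$ therefore contribute at most
\[
n_in_j\big(1/n_i+1/n_j-1\big)=1-(n_i-1)(n_j-1)\leq1 .
\]
So the total charge at $u$ is at most $\binom\ell2$. On the other hand, counting the pairs and triples of vertices which lie in distinct components,
\[
3\big(s(u)+i(u)\big)\geq\sum_{i<j}n_in_j\,(d+3-n_i-n_j)\geq(d+1)\tbinom\ell2 .
\]
For the last step put $y=n_i+n_j-1$. Then $1\leq y\leq d-1$ and $y\leq n_in_j$, so each term is at least $y(d+2-y)\geq d+1$, strictly unless $y=1$. If $u$ lies in a triangle then the display is strict: either some $y>1$, or $\ell=1$ and $s(u)>0$. Summing over $u$ and using~\eqref{eq:claws} proves (ii).

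For (iii), write $s,\kappa,g$ for the values at $v$. At least $s(d-1)-\binom s2$ triples in $N[v]$ are not triangles. A triangle which meets $N[v]$ but is not contained in it has exactly two exits. They lie in the same class and determine the triangle.

If $\kappa>s$ then there are at most $\binom{2s-\kappa+1}2\leq\binom s2$ pairs of exits in a common class. So $g\geq s(d-s)$, and $3g\geq s(2d-1)>(d+1)s\geq(d+1)(\kappa-s)$.

Now let $\kappa\leq s$. Each of the $s$ non-adjacent pairs in $N[v]$ gives a pair of exits lying in no common triangle. Hence
\[
g\geq s(d-1)-\tbinom s2-\tbinom{2s}2+s=s\big(d+\tfrac32-\tfrac52s\big).
\]
This is $d-1$ if $s=1$, and is at least $(d+4)/3$ if $2\leq s\leq(d+1)/3$. In both cases $3g>d+1$.
\end{proof}

The \emph{type} of a loose vertex $v$ consists of $g(v)$ and the multiset of sizes of its classes. It determines $s(v)$ and $\kappa(v)$, and there are $O(1)$ types.

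\begin{lem}\label{lem:list}
Fix $\eta_1>0$. If $m_\triangle\geq\eta_1m>0$ then there is a list of $k=O(1)$ types, with repetition allowed, such that each is the type of $\Omega(m)$ vertices and the totals $g,s,\kappa$ over the list satisfy
\begin{equation}\label{eq:list}
3g>(d+1)\max\{k,\kappa-s\}.
\end{equation}
\end{lem}

\begin{proof}
Call a type \emph{common} if at least $\eta_2m$ vertices have it, where $\eta_2$ is a small constant. If some common type has $3s(v)\leq d+1$, take it alone and use Lemma~\ref{lem:count}(iii). Otherwise $3s(v)\geq d+2$ for all common types. Average over the vertices of common type. By Lemma~\ref{lem:count}(i) and~(ii), the averages of $3g(v)-(d+1)$ and of $3g(v)-(d+1)(\kappa(v)-s(v))$ are at least $1-O(\eta_2)$ and $\eta_1-O(\eta_2)$. Both exceed $\eta_1/2$ if $\eta_2$ is small. Now round the proportions of the common types to multiples of $1/k$, for a large constant $k$.
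\end{proof}

\subsection{Creating cliques}

Let $\alpha=(\lambda/\lambda_2)^{\binom{d+1}3}$, and let $\varphi(x)=(q+1)^{q+1}q^{-q}(1-x)x^q$, which has maximum 1 on $[0,1]$. Define
\begin{equation}\label{eq:rho}
\rho(m)=\frac{d^{\binom{d+1}2}}{(d!)^d}\,(n-m+d+1)\,m^q\,\lambda^{-\binom{d+1}3}=\frac{\varphi(m/n)+O(1/n)}{\alpha}.
\end{equation}

\begin{lem}\label{lem:kernel}
Fix $\eta,\alpha_0>0$ and let $\alpha\geq\alpha_0$. For some constant $m_*$ there is a kernel from $\{G:m(G)>m_*\}$ to $\cG$, each move of which increases the number of cliques, with the following properties. The moves which add one clique give load at most $(1+\eta)\rho(m(H)+d+1)$ at $H$. The other moves give load $o(1)$.
\end{lem}

\begin{proof}
Let $\eta_1$ be small in terms of $\eta$, and let $m_*$ be large. There are two cases.

\smallskip\noindent\emph{Case 1: $m_\triangle<\eta_1m$.} Choose uniformly a set of $d+1$ loose vertices, at pairwise distance at least 4, whose closed neighbourhoods meet no triangle. There are at least $m^{d+1}/((1+\eta)(d+1)!)$ such sets. The neighbours of the chosen vertices form an independent set of size $2E$, where $E=\binom{d+1}2$. Delete the edges at the chosen vertices and make these vertices into a clique. Join their former neighbours by a uniformly random perfect matching, of which there are $(2E)!/(2^EE!)$.

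No triangle is destroyed, so $t(H)\geq t(G)+\binom{d+1}3$. Any other new clique would contain exactly one matching edge, whose ends would then lie in triangles of $G$. So exactly one clique is added.

To recover $G$, choose one of the $(n-m+d+1)/(d+1)$ cliques of $H$ and $E$ edges between loose vertices. Then distribute the $2E$ ends of these edges equally among the vertices of the clique. The load is at most
\[
\frac{n-m+d+1}{d+1}\cdot\frac{(dm/2)^E}{E!}\cdot\frac{(2E)!}{(d!)^{d+1}}\cdot\frac{(1+\eta)(d+1)!}{m^{d+1}}\cdot\frac{2^EE!}{(2E)!}\cdot\lambda^{-\binom{d+1}3}=(1+\eta)\rho(m).
\]

\noindent\emph{Case 2: $m_\triangle\geq\eta_1m$.} Take a list from Lemma~\ref{lem:list}. It has $2s$ exits in $\kappa$ classes. A pairing of these exits defines a multigraph on the classes, and we fix a pairing $(e_1,e_1'),\dots,(e_s,e_s')$ for which this multigraph has as few components as possible. If it is disconnected then it is a forest, since switching an edge on a cycle with an edge of another component would merge the two. So it has $\max\{1,\kappa-s\}$ components.

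Choose uniformly $4s$ groups of $k$ vertices, indexed by $\mathbb Z_{4s}$, such that each group has the listed types and all $4sk$ vertices are at pairwise distance at least~7. There are $\Omega(m^{4sk})$ choices. In each group, label the exits by those of the list, respecting the classes. For each chosen vertex $v$, delete its exits and make $N[v]$ a clique. For all $i\in\mathbb Z_{4s}$ and $j\in[s]$, join the outer end of $e_j$ in group $i$ to the outer end of $e'_j$ in group $i+2j-1$.

The differences $\pm(2j-1)$ are odd and distinct modulo $4s$. So two groups are joined by at most one edge, and only if their indices have opposite parity. Outer ends belonging to different groups are at distance at least 3 in $G$. It follows that $H$ is simple and that the joining edges are free. Hence $t(H)=t(G)+4sg$, exactly $4sk>1$ cliques are added, and the outer ends are loose in $H$.

The outer ends induce a subgraph of $H$ with at most $4s\max\{1,\kappa-s\}$ components. This is at most $\ell=4s\max\{k,\kappa-s\}$. Given $H$ and the list, there are $O(n^{4sk}m^\ell)$ ways to choose the new cliques and the outer ends, and then $O(1)$ possibilities for $G$. Since $\ell\geq4sk$ and $m\leq n$, the load is
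\[
O\big(n^{4sk}m^{\ell-4sk}\lambda^{-4sg}\big)=O\big(n^{\ell}\lambda^{-4sg}\big)=O\big(n^{\ell-12sg/(d+1)}\big).
\]
The exponent is negative by~\eqref{eq:list}, and there are only $O(1)$ possible lists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}\emph{(iii)}]
Here $\alpha\geq1+\eps$. By~\eqref{eq:rho}, if $\eta$ is small then the kernel of Lemma~\ref{lem:kernel} has load at most $1-\eta$. By Lemma~\ref{lem:drain}, it suffices to show that $\min_\xi\|f-\xi\|_A^2\preceq\cE(f)$, where now $A=\{G:m(G)\leq m_*\}$.

The set $A$ is the union of $O(1)$ isomorphism classes $C_1,C_2,\dots$, where $C_1$ has the greatest weight. Choose representatives $G_i\in C_i$ which agree outside a set of $O(1)$ vertices. Let $\sigma$ be a uniformly random permutation of $[n]$, so that $\sigma G_i$ is uniform on $C_i$. With $\xi=\Ex f(\sigma G_1)$,
\[
\|f-\xi\|_A^2\leq2\sum_iw(C_i)\,\Ex\big(f(\sigma G_i)-f(\sigma G_1)\big)^2+O\big(w(C_1)\big)\operatorname{Var}f(\sigma G_1).
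\]
The first sum is $\preceq\cE(f)$ by Lemma~\ref{lem:local}. The random transposition walk has spectral gap $2/n$~\cite{DS}. So the variance is at most $n\,\Ex(f(\zeta\sigma G_1)-f(\sigma G_1))^2$, where $\zeta$ is a uniformly random transposition. A transposition replaces at most $2d$ edges, and Lemma~\ref{lem:local} bounds the second term as well.
\end{proof}

\begin{rem}\label{rem:many}
The bound on the load gives $\pi_\lambda(m>j)\leq(1-\eta)\,\pi_\lambda(m>j-O(1))$ for $j\geq m_*$. So in case~(iii) the number of loose vertices is bounded in probability. The dependence of $\tau$ on $\lambda$ cannot be removed: if $d+1$ divides $n$, the chains leave a union of cliques with probability at most $\lambda^{-2(d-1)}$ in each step.
\end{rem}

\section{Slow mixing}\label{sec:slow}

Graphs in this section are $d$-regular, and each lower bound is obtained from~\eqref{eq:cond}.

\subsection{Fixed degree}

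We keep the notation of Section~\ref{sec:large}. Put $\sigma=3(d-1)/(d+1)$. The first lemma says that open cliques are the cheapest way for vertices to be loose.

\begin{lem}\label{lem:deficit}
There is a constant $\gamma>0$ such that, if exactly $u$ loose vertices lie outside open cliques, then $\sum_vs(v)\geq\sigma m+\gamma u$.
\end{lem}

\begin{proof}
In an open clique, the two ends have $s(v)=d-1$ and the other vertices have $s(v)=1$. The total is $3(d-1)=\sigma(d+1)$. Each of the $u$ remaining vertices has $s(v)\geq2$. If $d\leq4$ then $\sigma<2$, and we are done.

Let $d\geq5$, and choose $\gamma$ so small that $\sigma'=\sigma+\gamma<3$. Suppose that $s(v)=2$. Then no edge at $v$ is free, so neither $v$ nor any of its neighbours is in an open clique. The two non-edges in $N[v]$ cover three or four vertices. Each such vertex $x$ has a neighbour outside $N[v]$, and this neighbour is not adjacent to the $d-2$ or $d-3$ uncovered vertices of $N[v]$. In the latter case $N(x)$ also contains the other non-edge. So $v$ has at least three neighbours $x$ with $s(x)\geq d-2\geq3$.

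Let every remaining vertex $x$ with $s(x)\geq3$ give $(s(x)-\sigma')/d$ to each neighbour $v$ with $s(v)=2$. Then $x$ keeps at least $\sigma'$, and $v$ finishes with at least $2+3(d-2-\sigma')/d$. This exceeds $\sigma'$ for small $\gamma$, because $5d-6-\sigma(d+3)=(2d-1)(d-3)/(d+1)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}\emph{(ii)}]
Note that $\lambda\leq n$. We consider only values $m\equiv n\pmod{d+1}$, and write $k_m=(n-m)/(d+1)$. The total weight of the graphs with $m$ loose vertices is
\begin{equation}\label{eq:W}
W_m=\frac{n!}{m!\,k_m!\,((d+1)!)^{k_m}}\;\lambda^{k_m\binom{d+1}3}\;U_m,
\end{equation}
where $U_m$ is the total weight of the $d$-regular graphs on $[m]$ with no clique (and $U_0=1$). Let $m_0=O(1)$ be the least value with $W_{m_0}>0$. A switch changes $m$ by at most $2(d+1)$. So it suffices to find $m_0<m_1<m_2$ such that
\begin{equation}\label{eq:valley}
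W_m\leq\exp(-n^{\Omega(1)})\min\{W_{m_0},W_{m_2}\}\qquad\text{whenever }m_1-2(d+1)<m\leq m_1,
\end{equation}
and then to apply~\eqref{eq:cond} with $B=\{G:m(G)\leq m_1\}$.

There are $\Theta((dm-1)!!/(d!)^m)$ $d$-regular graphs on $[m]$~\cite{Bol}, and almost all have no clique, by Lemma~\ref{lem:edge}. Let $V_m$ be obtained from~\eqref{eq:W} by replacing $U_m$ with $(dm-1)!!/(d!)^m$. Then $W_m=\Omega(V_m)$ for large $m$, and direct calculation gives $V_m/V_{m-d-1}=(1+O(1/m))\rho(m)$. Also $V_{m_0}\geq n^{-O(1)}W_{m_0}$. By~\eqref{eq:rho}, for $m\geq\sqrt n$,
\begin{equation}\label{eq:lower}
\log\frac{W_m}{W_{m_0}}\geq n\,\Phi(m/n)-o(n),\qquad\text{where}\quad\Phi(x)=\frac1{d+1}\int_0^x\log\frac{\varphi(y)}{\alpha}\,dy .
\end{equation}
Choose a constant $\alpha_0>0$ such that $\Phi(1)\geq1$ whenever $\alpha\leq\alpha_0$.

\smallskip\noindent\emph{Case 1: $\alpha\leq\alpha_0$.} Take $m_2=n$, so that $W_{m_2}\geq W_{m_0}$. Take $m_1=\lfloor n^\delta\rfloor$ for a small constant $\delta>0$, and let $m\leq m_1$.

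Consider the graphs on $[m]$ with $j$ open cliques and $u=m-(d+1)j$ other vertices. Choosing the open cliques and then pairing the remaining half-edges shows that there are at most
\[
\frac{m!\,(2j+du-1)!!}{u!\,j!\,(2(d-1)!)^j}\leq\frac{m!\,(dm)^{du/2}}{((d-1)!)^{j}}
\]
of them. By Lemma~\ref{lem:deficit}, those with no clique have at most $\frac13\big(m\binom d2-\sigma m-\gamma u\big)$ triangles. If $\delta$ is small then $(dm)^{d/2}\lambda^{-\gamma/3}=o(1)$, so the sum over $u$ is bounded by a geometric series. Thus
\[
U_m\leq2\,m!\,\lambda^{m\binom d2/3}\,\big((d-1)!\,\lambda^{d-1}\big)^{-m/(d+1)} .
\]
Substituting into~\eqref{eq:W}, and using $k_{m_0}!/k_m!\leq(n/(d+1))^{m/(d+1)}$, we find
\[
W_m/W_{m_0}\leq n^{O(1)}\big(dn/\lambda^{d-1}\big)^{m/(d+1)}\leq n^{O(1)}(1+\eps)^{-m/(d+1)} .
\]
This proves~\eqref{eq:valley}.

\smallskip\noindent\emph{Case 2: $\alpha_0\leq\alpha\leq1-\eps$.} We show that~\eqref{eq:lower} is tight. For any fixed $\eta>0$ and all $m>m_*$, Lemma~\ref{lem:kernel} gives
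\[
W_m\leq(1+\eta)\rho(m)W_{m-d-1}+o(1)\max_{2\leq i\leq O(1)}W_{m-i(d+1)} .
\]
For $m\leq m_*$ we have $W_m\leq n^{O(1)}W_{m_0}$. By induction on $m$,
\[
W_m\leq n^{O(1)}\,W_{m_0}\prod_{m_0<m'\leq m}(1+2\eta)\max\{\rho(m'),\eta\}.
\]
(The $o(1)$ term is absorbed because each factor is at least $\eta$.) Since $\eta$ is arbitrary and $\log\varphi$ is integrable, $\log(W_m/W_{m_0})\leq n\Phi(m/n)+o(n)$.

Let $x_1<x_2$ be the solutions of $\varphi(x)=\alpha$ in $(0,1)$. Then $\Phi$ decreases on $[0,x_1]$ and increases on $[x_1,x_2]$. So $\Phi(x_1)\leq\min\{0,\Phi(x_2)\}-\Omega(1)$, uniformly for $\alpha\in[\alpha_0,1-\eps]$. Hence~\eqref{eq:valley} holds with $m_i=x_in+O(1)$.
\end{proof}

\subsection{Growing degree}

Partition $[n]$ into \emph{parts} of size $d+1$, and let $G_0$ be the corresponding union of cliques. A pair of vertices is \emph{inner} if it lies within a part, and \emph{outer} otherwise. We show that it takes a long time to move far from $G_0$.

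\begin{proof}[Proof of Theorem~\ref{thm:growing}]
The first assertion follows from Theorem~\ref{thm:general}(a), since $n/d\to\infty$. Now suppose that $\Lambda\geq(n/d)^{1+\eps}$. In both cases below, every vertex of a graph in $B$ has fewer than $d/4$ outer edges. Exchanging the labels of two vertices in different parts therefore maps $B$ to a set disjoint from $B$, and so $w(B)\leq w(\cG\sm B)$.

\smallskip\noindent\emph{Case 1: $\Lambda\geq M^{1+\eps/2}$.} Let $B_j$ be the set of graphs with exactly $j$ outer edges. Then $|B_j|\leq\binom{M/2}{j}(2j-1)!!\leq M^j$. Deleting $j$ edges from $G_0$ destroys at least $j(d-1)-\binom j2$ triangles. Every new triangle has at least two outer edges, so there are at most $\binom j2$ of these. For $j\leq J=\lfloor\eps d/8\rfloor$ it follows that
\[
w(B_j)/w(G_0)\leq\big(M\lambda^{-(d-j)}\big)^j\leq M^{-\eps j/4}.
\]
Taking $B=\bigcup_{j\leq J}B_j$ and $\partial B=B_{J-1}\cup B_J$ gives $\tau\geq M^{\Omega(d)}$.

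\smallskip\noindent\emph{Case 2: $\Lambda<M^{1+\eps/2}$.} The two bounds on $\Lambda$ force $d\geq n^{\eps/7}$. Let $r_v$ be the number of outer edges at $v$, which is also the number of missing inner pairs at $v$. Put $R=\lfloor d/\log n\rfloor$, and let $B$ be the set of graphs with $r_v\leq R$ for all $v$. We may take $\partial B$ to consist of those with $r_u=R$ for some $u$.

For graphs within $O(1)$ edges of $B$, an inner pair has $d-O(R)$ common neighbours and an outer pair has $O(R)$. Since $\lambda^R=O(1)$, inserting an inner edge multiplies the weight by $\Theta(\Lambda)$, and inserting an outer edge multiplies it by $\Theta(1)$.

Fix a vertex $u$, and let $P$ be its part. Let $j(G)$ be the number of missing pairs in $P$, and put $J=\delta Rd$, where $\delta$ is a small constant. We claim that
\begin{align}
w(G\in B:\ j(G)=j)&\leq\tfrac12\,w(G\in B:\ j(G)=j-1)\quad\text{for }j\geq J/2,\label{eq:c1}\\
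w(G\in B:\ j(G)<J,\ r_u=i)&\leq\tfrac12\,w(G\in B:\ j(G)<J,\ r_u=i-1)\quad\text{for }i\geq R/2.\label{eq:c2}
\end{align}
Iterating these inequalities and summing over $u$ gives $w(\partial B)\leq n\,2^{-\Omega(R)}w(B)$. Hence $\tau\geq n^{\omega(1)}$.

To prove~\eqref{eq:c1}, choose a missing pair $ab$ in $P$ and outer edges $ax,by$. At least half of the missing pairs in $P$ have $r_a,r_b\geq j/(2d+2)$, so there are $\Omega(R^3d)$ choices. Let $Y$ be the union of $P$, $N[x]$, $N[y]$ and the parts containing $x$ and $y$, so that $|Y|\leq5(d+1)$. Choose an edge $x'y'$ with no end in $Y$, as specified below, and replace $ax,by,x'y'$ by $ab,xx',yy'$. This reduces $j(G)$ by one. If $G$ has $X\leq nR$ outer edges, the new graph has $X$ or $X-1$, and there are $O(d^2X^2)$ ways to reverse the operation.
\begin{itemize}
\item If $X\geq10(d+1)R$, let $x'y'$ be an outer edge. There are $\Omega(X)$ choices, and the weight is multiplied by $\Theta(\Lambda)$. The load is $O(dX/(R^3\Lambda))=O((n/d)\log^2n/\Lambda)=o(1)$.
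\item Otherwise at most $20(d+1)$ vertices have $r_v=R$. Let $x'y'$ be an inner edge which avoids them. There are $\Omega(M)$ choices, and the weight is multiplied by $\Theta(1)$. The load is $O(d^4R^2/(R^3dM))=O(d\log n/n)=o(1)$.
\end{itemize}
In both cases the new graph lies in $B$, which proves~\eqref{eq:c1}.

To prove~\eqref{eq:c2}, choose an outer edge $ux$ and a missing pair $uv$ in $P$. Then choose $v'\in P$ which is adjacent to $v$, is not adjacent to $x$, and has $r_{v'}\leq4\delta R$. Fewer than $d/2$ vertices of $P$ fail the last condition, so there are $\Omega(R^2d)$ choices in all. Replace $ux,vv'$ by $uv,v'x$. The new graph lies in $B$, has the same value of $j(G)$, and has $r_u=i-1$. The weight is multiplied by $\Theta(1)$. To reverse the operation there are at most $d$ choices for $v'$, and then $O(\delta^2R^2)$ choices for $v$ and $x$. So the load is $O(\delta^2)$, with an implicit constant independent of $\delta$. Choosing $\delta$ small proves~\eqref{eq:c2}.
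\end{proof}

\end{document}
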